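\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{thm-}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title[Isotropic $L_p$ torsional Minkowski problem]
{On Firey's problem for torsional rigidity and the isotropic $L_p$ torsional Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the torsion function of a smooth, strictly convex body in $\Rn$. Without any symmetry assumption, we show that
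\[
h^{1-p}|Du|^2=c\,\mathcal{K}
\]
forces the body to be an origin-centred ball if $-n-3<p\leq 0$, and an origin-centred ellipsoid if $p=-n-3$. The case $p=0$ classifies the smooth self-similar shapes in the torsional worn stone model of Crasta and Fragal\`a.
\end{abstract}
\maketitle

\section{Introduction}
Let $K\subset\Rn$ be a smooth, strictly convex body with support function $h>0$ and Gauss curvature $\cK$, and let $u$ be its torsion function. Must $K$ be a ball if its boundary satisfies
\begin{equation}\label{problem}
h^{1-p}|Du|^2=c\,\cK,\qquad c\in(0,\infty)\,?
\end{equation}
This is the isotropic case of the $L_p$ Minkowski problem for torsional rigidity. For general data, that problem was solved for $p=1$ by Colesanti and Fimiani \cite{CF10}, and other exponents were studied in \cite{CD20,HL21,Hu24}. For $p<1$, the solutions of \eqref{problem} are the bodies that shrink homothetically with normal speed $(\cK/|Du|^2)^{1/(1-p)}$. The flow with $p=0$ was proposed by Crasta and Fragal\`a \cite{CF23} as a variational counterpart of Firey's model of a tumbling stone \cite{Fir74}.

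The known results for \eqref{problem}, and for its prototype $h^{1-p}=c\,\cK$, in which the volume takes the place of the torsional rigidity, include the following:
\begin{itemize}
\item \cite{Fir74}, for the volume, origin-symmetric solutions with $p=0$ are balls;
\item \cite{And99,BCD17}, for the volume, all solutions with $-(n+1)<p<1$ are balls, and those with $p=-(n+1)$ are ellipsoids (see also \cite{Cal72,Sar22,IM23}, and \cite{LL26,Raj26} for $p$ slightly below $-(n+1)$);
\item \cite{CF10,CD20}, for the torsional rigidity, uniqueness for $p\geq1$, up to the invariances of the equation.
\end{itemize}

For $p<1$, uniqueness in \eqref{problem} no longer follows from the Brunn-Minkowski inequality alone. The closest result is due to Crasta and Fragal\`a \cite{CF23}, who treated $p=0$ under a centring hypothesis. For smooth symmetric bodies it reads as follows.

\begin{thm-}
An origin-symmetric, smooth, strictly convex solution of \eqref{problem} with $p=0$ is a ball.
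\end{thm-}

This is the analogue of Firey's theorem. To our knowledge, the analogue of the theorems of Andrews and of Brendle, Choi and Daskalopoulos, where nothing is assumed about symmetry or the position of the origin, has remained open. We prove it for $p=0$ and for every smaller exponent down to the first one at which it fails.

\begin{thm}\label{main}
Let $n\geq1$, and let $K\subset\Rn$ be a smooth, strictly convex body with $h>0$ that satisfies \eqref{problem}.
\begin{enumerate}
\item If $-(n+3)<p\leq0$, then $K$ is an origin-centred ball.
\item If $p=-(n+3)$, then $K$ is an origin-centred ellipsoid. Every such ellipsoid is a solution for some $c$.
\item If $0<p<1$ and $K$ is origin-symmetric, then $K$ is a ball.
\end{enumerate}
\end{thm}

We do not know whether symmetry can be dropped in (3). Non-smooth solutions and the convergence of the flow are not considered here.

The method comes from the work of Hu and Ivaki \cite{HI24} on the isotropic $L_p$ dual Minkowski problem, which builds on that of Ivaki and Milman \cite{IM23}. One inserts the position vector into a local Brunn-Minkowski inequality, written in centro-affine terms, and uses the equation to control the barycentre. For the torsional rigidity this leaves a nonlocal error term, and our main task is to estimate it. We do so by means of an identity between the centro-affine Laplacian on $\partial K$ and a normal derivative of Makar-Limanov's function, a Pohozaev-type identity, and Borell's concavity principle. For $-(n+3)<p\leq-(n+1)$, we integrate the first identity against a power weight, chosen as in \cite{HI24} to give the gradient terms a sign.

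\section{Background}
\subsection{Convex geometry}
We write $D$ and $\Delta_0$ for the gradient and the Laplacian of $\Rn$, and $\bar g$, $\bn$, $\bar\Delta$, $\mu$ for the metric, connection, Laplacian and Lebesgue measure of $\Sn$. The unit ball is denoted by $B$. Throughout, $K$ is a convex body with the origin in its interior, whose boundary $\cM$ is $C^\infty$-smooth and has positive Gauss curvature. This is what smooth and strictly convex means here.

Points of $K$ are denoted by $y$, and points of $\Sn$ by $x$. The point of $\cM$ with outer normal $\nu=x$ is
\[
X(x)=\bn h(x)+h(x)x,
\]
and we identify functions on $\cM$ with functions on $\Sn$ through $X$. Put $A[f]=\bn^2f+f\bar g$ and $A=A[h]$. Then $dX=A$, $\det A=1/\cK$, and the area element of $\cM$ is $d\sigma=d\mu/\cK$. If $\phi\in C^1(K)$ and $v\in T_x\Sn$, then at $X(x)$
\begin{equation}\label{tangential}
\langle D\phi,v\rangle=\langle\bn\phi,A^{-1}v\rangle.
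\end{equation}
The outer normal derivative of $\phi$ is written $\phi_\nu$.

\subsection{Centro-affine geometry}
We need only a few formulas, for which we refer to \cite{Mil25} and \cite[Section 2.2]{HI24}. The centro-affine metric is $g=A/h$, so that its gradient $\nabla$ satisfies
\[
g(\nabla f_1,\nabla f_2)=h\langle\bn f_1,A^{-1}\bn f_2\rangle.
\]
The centro-affine Laplacian $\Delta$ is given by
\begin{equation}\label{laplacian}
\Delta f+nf=\tr\big(A^{-1}A[hf]\big).
\end{equation}
Hence $\Delta f+nf$ is the variation of $-\log\cK$ caused by the variation $hf$ of $h$. We have $\Delta e^f=e^f(\Delta f+|\nabla f|_g^2)$ and, with $dV=h\,d\sigma$,
\begin{equation}\label{parts}
\int f_1\Delta f_2\,dV=-\int g(\nabla f_1,\nabla f_2)\,dV.
\end{equation}

\subsection{Torsional rigidity}
The torsion function $u\in C^\infty(K)$ and the torsional rigidity $\tau$ are defined by
\[
\Delta_0u=-1\ \text{ in }K,\qquad u=0\ \text{ on }\cM,\qquad \tau(K)=\int_Ku\,dy.
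\]
On $\cM$ we have $Du=-wx$, where $w:=|Du|>0$. Differentiating this relation gives
\begin{equation}\label{hessian}
-D^2u\,Av=\langle\bn w,v\rangle x+wv,\qquad v\in T_x\Sn.
\end{equation}
Let $R\phi:=\langle y,D\phi\rangle$, and set
\[
P:=2u-Ru,\qquad dm:=w^2dV,\qquad |m|:=\int dm.
\]
The function $P$ is harmonic and equals $wh$ on $\cM$. Thus $P>0$ on $K$, and
\[
dm=Pw\,d\sigma,\qquad h\,dm=P^2d\sigma,\qquad \dv(P^2D\phi)=P\Delta_0(P\phi).
\]
For $\phi\in C^2(K)$, integration by parts yields
\begin{align}
\int_{\cM}\phi w\,d\sigma&=\int_K(\phi+u\Delta_0\phi)\,dy,\label{green}\\
\int_KP\phi\,dy&=\int_Ku\big((n+3)\phi+R\phi\big)\,dy.\label{pohozaev}
\end{align}
In particular, $|m|=(n+3)\tau$.

We use two theorems of Borell \cite{Bor85} (see also \cite{Col05}). If $K_s=(1-s)K_0+sK_1$, $0\leq s\leq1$, has torsion function $u_s$, then $\tau(K_s)^{1/(n+3)}$ is concave in $s$, and
\begin{equation}\label{borell}
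\sqrt{u_s((1-s)y_0+sy_1)}\geq(1-s)\sqrt{u_0(y_0)}+s\sqrt{u_1(y_1)},\qquad y_i\in K_i.
\end{equation}
We also use that $D^2\sqrt u$ is negative-definite in the interior of $K$; see \cite{Ken85,KL87}. Equivalently,
\[
S:=-D^2u+\frac{Du\otimes Du}{2u}
\]
is positive-definite there. Define
\[
\Psi:=2u\det S=2u\det(-D^2u)+\langle\cof(-D^2u)Du,Du\rangle.
\]
By \eqref{hessian}, $\Psi=w^{n+2}\cK$ on $\cM$. So $\Psi$ is smooth and positive on $K$, and we may put
\[
\Theta:=\log\frac{\Psi}{P^n}.
\]
The superharmonicity in the next lemma goes back to Makar-Limanov \cite{ML71} for $n=1$; for higher dimensions see \cite{MSY12,JMS23}. We include a short proof.

\begin{lemma}\label{ML}
The function $\Psi^{1/n}$ is superharmonic, and
\[
\dv(P^2D\Theta)\leq-\frac1nP^2|D\Theta|^2.
\]
\end{lemma}
\begin{proof}
Consider the $(n+2)\times(n+2)$ matrices
\[
Q=\begin{pmatrix}D^2u&Du\\ Du^t&2u\end{pmatrix},\quad
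T=\begin{pmatrix}I&-y\\0&1\end{pmatrix},\quad
L=T^tQT=\begin{pmatrix}D^2u&DP\\ DP^t&P-RP\end{pmatrix}.
\]
The entries of $L$ are harmonic, $|\det L|=\Psi$, and, with $u_k=\partial_ku$,
\[
\partial_kL=T^t\begin{pmatrix}D^2u_k&0\\0&0\end{pmatrix}T.
\]
In the interior of $K$, the upper left block of $Q^{-1}$ is $-S^{-1}$. Writing $C_k=S^{-1/2}D^2u_kS^{-1/2}$, we therefore obtain
\begin{align*}
\partial_k\log\Psi&=\tr(L^{-1}\partial_kL)=-\tr C_k,\\
\Delta_0\log\Psi&=-\sum_k\tr\big((L^{-1}\partial_kL)^2\big)=-\sum_k\tr(C_k^2).
\end{align*}
The matrix $D^2u_k$ is trace-free, so it is not definite. Hence $C_k$ has at most $n$ positive and at most $n$ negative eigenvalues, and $(\tr C_k)^2\leq n\tr(C_k^2)$. This proves $\Delta_0\Psi^{1/n}\leq0$. The second claim follows from $\dv(P^2De^{\Theta/n})=P\Delta_0\Psi^{1/n}$.
\end{proof}

The last ingredient is the local Brunn-Minkowski inequality for $\tau$. Poincar\'e-type inequalities were derived from Borell's theorem in \cite{FHZ}; we need the following centro-affine form.

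\begin{lemma}\label{local BM}
For every $z\in C^\infty(K)$,
\[
(n+2)\left(\int z^2dm-\frac{(\int z\,dm)^2}{|m|}\right)\leq\int|\nabla z|_g^2\,dm+2\int_KP^2|Dz|^2dy.
\]
\end{lemma}
\begin{proof}
For given boundary values, the last integral is smallest when $Pz$ is harmonic, so we assume this. For small $|s|$, let $K_s$ be the body with support function $h(1+sz)$, and let a dot denote the derivative at $s=0$. The function $\dot u$ is harmonic with boundary values $whz$, so $\dot u=Pz$. Moreover, $\dot X=zX+h\bn z$. Differentiating $w_s(x)=-\langle Du_s(X_s(x)),x\rangle$ gives
\[
\dot w=-(Pz)_\nu-zD^2u(X,x)-hD^2u(\bn z,x).
\]
Since $D^2u(X,x)=-w-P_\nu$, we find from \eqref{hessian} that
\begin{equation}\label{w dot}
\dot w=wz-Pz_\nu+g(\nabla w,\nabla z).
\end{equation}
By \eqref{green}, $\frac{d}{ds}\tau(K_s)=\int hz\,w_s^2\cK_s^{-1}d\mu$. Thus $\dot\tau=\int z\,dm$ and, by \eqref{laplacian} and \eqref{parts},
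\begin{align*}
\ddot\tau&=\int z\big(\Delta z+2g(\nabla\log w,\nabla z)+(n+2)z-2hz_\nu\big)\,dm\\
&=(n+2)\int z^2dm-\int|\nabla z|_g^2\,dm-2\int_KP^2|Dz|^2dy.
\end{align*}
The concavity of $\tau^{1/(n+3)}$ gives $\ddot\tau\leq(n+2)\dot\tau^2/|m|$.
\end{proof}

\section{Uniqueness}
We begin with the identity that transfers Lemma \ref{ML} to the boundary. It holds for every smooth, strictly convex body with $h>0$.

\begin{thm}\label{identity}
On $\cM$ we have
\[
h\Theta_\nu=\Delta\log P-|\nabla\log P|_g^2+g(\nabla\log w,\nabla\Theta).
\]
\end{thm}
\begin{proof}
For small $t\geq0$, the body $\{u\geq t\}$ is smooth and strictly convex. We regard its support function $h$, its inverse Gauss map $X$, its curvature $\cK$ and $w=|Du|\circ X$ as functions of $(x,t)$. Then \eqref{hessian} holds for each $t$. Differentiating $u(X)=t$ and $Du(X)=-wx$ in $t$, we get
\[
h_t=\langle X_t,x\rangle=-\frac1w,\qquad -D^2u\,X_t=w_tx.
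\]
Together with \eqref{hessian}, this gives $\det(-D^2u)=-w^{n+1}w_t\cK$. Consequently, at $X(x,t)$,
\[
\Psi=w^{n+2}\cK\left(1-2t\frac{w_t}{w}\right),\qquad P=2t+wh.
\]
At $t=0$ we have $h_t=-h/P$, so by \eqref{laplacian},
\[
\partial_t\log\Psi=n\frac{w_t}{w}+\Delta\frac1P+\frac nP,\qquad
\partial_t\log P=\frac{w_t}{w}+\frac1P.
\]
Hence $\partial_t\Theta=\Delta(1/P)$. On the other hand, $X_t=-x/w+\bn w/w^2$, and \eqref{tangential} yields
\[
P\,\partial_t\Theta=P\langle D\Theta,X_t\rangle=-h\Theta_\nu+g(\nabla\log w,\nabla\Theta).
\]
It remains to note that $-P\Delta(1/P)=\Delta\log P-|\nabla\log P|_g^2$.
\end{proof}

From now on, $K$ solves \eqref{problem} with $-(n+3)\leq p<1$. After a dilation, $c=1$. With $\ve:=n+3+p\geq0$, the equation gives
\begin{equation}\label{equation}
dm=h^pd\mu,\qquad \Theta=4\log P-\ve\log h\quad\text{on }\cM.
\end{equation}
We introduce
\begin{gather*}
\cD:=\int|\bn h|^2dm,\qquad b:=\int\bn h\,dm,\\
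\cE:=\int h^2dm-(n+1)\int_KP^2dy=2\int_KP\,RP\,dy.
\end{gather*}
The last equality is the divergence theorem for the field $P^2y$. Note that $K$ is an origin-centred ball exactly when $\cD=0$.

\begin{lemma}\label{position}
We have
\[
\ve\cD+2\cE\leq\frac{(n+2)(n+1+p)^2}{n^2}\frac{|b|^2}{|m|}.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{local BM} to the coordinates $z=y_k$, $k=1,\ldots,n+1$, and add the inequalities. Since $\sum_k|\nabla y_k|_g^2=h\tr A$, we obtain
\[
(n+2)\left(\int|X|^2dm-\frac{|\int X\,dm|^2}{|m|}\right)\leq\int h\tr A\,dm+2(n+1)\int_KP^2dy.
\]
By \eqref{equation} and integration by parts on $\Sn$,
\[
\int h\tr A\,dm=\int h^{p+1}(\bar\Delta h+nh)\,d\mu=n\int h^2dm-(p+1)\cD.
\]
Moreover, $\bar\Delta x=-nx$ implies
\begin{equation}\label{moment}
\int\bn f\,d\mu=n\int fx\,d\mu,\qquad f\in C^1(\Sn).
\end{equation}
Taking $f=h^{p+1}$ gives $\int X\,dm=\frac{n+1+p}{n}b$. The claim follows, because $|X|^2=h^2+|\bn h|^2$.
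\end{proof}

\begin{lemma}\label{weighted}
Let $0<\psi\in C^1(K)$, and write $\alpha=\nabla\log P$ and $\beta=\nabla\log h$ on $\cM$. Then
\begin{multline*}
\int\psi\Big(|\alpha|_g^2-(\ve+2)g(\alpha,\beta)+\ve|\beta|_g^2-g(\alpha,\nabla\log\psi)\Big)dm\\
\leq\int_KP^2\Big(\langle D\psi,D\Theta\rangle-\frac{\psi}{n}|D\Theta|^2\Big)dy.
\end{multline*}
\end{lemma}
\begin{proof}
By Lemma \ref{ML} and the divergence theorem, the right-hand side is at least $\int_{\cM}\psi P^2\Theta_\nu\,d\sigma=\int\psi h\Theta_\nu\,dm$. By Theorem \ref{identity} and \eqref{parts}, this integral equals
\[
\int\psi\Big(g(\nabla\log w,\nabla\Theta-2\alpha)-|\alpha|_g^2-g(\alpha,\nabla\log\psi)\Big)dm.
\]
Now substitute $\nabla\log w=\alpha-\beta$ and $\nabla\Theta=4\alpha-\ve\beta$.
\end{proof}

For $p>-1$ we also put
\[
G:=\frac{2}{p+2}h^{\frac{p+2}{2}},\qquad \cV:=\int(G-\bar G)^2d\mu,
\]
where $\bar G$ is the $\mu$-average of $G$. Since $\cD=\int|\bn G|^2d\mu$, the Poincar\'e inequality on $\Sn$ reads $\cD\geq n\cV$.

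\begin{lemma}\label{error}
The error term $\cE$ satisfies the following bounds.
\begin{enumerate}
\item[(a)] If $n\leq4(\ve+2)$, then $\cE\geq0$.
\item[(b)] If $n\geq3$, then $\cE\geq-\cD$.
\item[(c)] If $p>-1$, then $\cE\geq(p+1)\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $\psi=P$ in Lemma \ref{weighted}. We discard $\ve|\beta|_g^2$ on the left and complete the square on the right, which gives
\begin{equation}\label{a1}
-(\ve+2)\int Pg(\alpha,\beta)\,dm\leq\frac n4\int_KP|DP|^2dy.
\end{equation}
By \eqref{tangential}, $Pg(\alpha,\beta)=\langle DP,\bn h\rangle=RP-hP_\nu$. Therefore,
\[
-\int Pg(\alpha,\beta)\,dm=\int_{\cM}P^2P_\nu\,d\sigma-\int_{\cM}(P\,RP)w\,d\sigma.
\]
The first integral on the right is $2\int_KP|DP|^2dy$. As $P$ and $RP$ are harmonic, $\Delta_0(P\,RP)=2|DP|^2+R|DP|^2$. Hence \eqref{green} and \eqref{pohozaev} give
\[
\int_{\cM}(P\,RP)w\,d\sigma=\frac{\cE}{2}+\int_K\big(P-(n+1)u\big)|DP|^2dy.
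\]
Thus \eqref{a1} becomes
\[
\frac{\cE}{2}\geq\int_K\left(\Big(1-\frac{n}{4(\ve+2)}\Big)P+(n+1)u\right)|DP|^2dy\geq0.
\]

(b) The function $H=|y|^2+2(n+1)u$ is harmonic and equals $|X|^2$ on $\cM$. The field $Z=\frac12DH=y+(n+1)Du$ satisfies
\[
\dv Z=0,\qquad (n+1)P=H-\langle y,Z\rangle,\qquad (n+1)DP=Z-RZ.
\]
Let $J=\int_Ku\langle DP,Z\rangle\,dy=-\int_KP\langle Du,Z\rangle\,dy$. Applying \eqref{green} to $PH$, we find
\begin{align*}
\cD+\cE&=\int|X|^2dm-(n+1)\int_KP^2dy\\
&=\int_KP\langle y,Z\rangle\,dy+4J=\int_KP|Z|^2dy+(n+5)J.
\end{align*}
By \eqref{pohozaev},
\[
2(n+1)J=\int_Ku\big(2|Z|^2-R|Z|^2\big)dy=\int_K\big((n+5)u-P\big)|Z|^2dy.
\]
Altogether,
\[
\cD+\cE=\frac{1}{2(n+1)}\int_K\big((n-3)P+(n+5)^2u\big)|Z|^2dy\geq0.
\]

(c) Let $K_s=(1-s)B+sK$. Fix $x\in\Sn$, and insert $y_i=X_i(x)-t\,w_i(x)x$, $i=0,1$, into \eqref{borell}. With $\hat w=(1-s)w_0+sw_1$, the two sides are $\sqrt{t\,w_s\hat w}+o(\sqrt t)$ and $\sqrt t\,\hat w+o(\sqrt t)$ as $t\downarrow0$. Hence
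\[
w_s\geq(1-s)w_0+sw_1,
\]
and so $\dot w\geq w_1-w_0$ at $s=0$. Let $\tilde h>0$ be the harmonic extension of $h|_{\Sn}$ to $B$. For the unit ball, both $P$ and $w$ are equal to $1/(n+1)$. Formula \eqref{w dot}, applied to $B$ with $z=\tilde h-1$, now shows that for $K$
\[
(n+1)w\leq h-\partial_r\tilde h\quad\text{on }\Sn,
\]
where $\partial_r$ is the radial derivative. Since $P^2$ is subharmonic, \eqref{green} and \eqref{equation} give
\[
\int_KP^2dy\leq\int P\,dm=\int wh^{p+1}d\mu.
\]
Therefore,
\[
\cE\geq\int h^{p+1}\partial_r\tilde h\,d\mu=(p+1)\int_B\tilde h^p|D\tilde h|^2dy.
\]
The last integral is the Dirichlet energy of an extension of $G$ to $B$. It is at least $\cV$, because the first non-zero Steklov eigenvalue of $B$ is $1$.
\end{proof}

\begin{lemma}\label{barycentre}
If $\cD>0$, then $|b|^2<|m|\cD$. If $-1<p\leq0$, then
\[
\frac{n+2}{n^2}\frac{|b|^2}{|m|}\leq\frac{\cD+2\cV}{n+1}.
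\]
\end{lemma}
\begin{proof}
Choose a unit vector $E$ with $\langle b,E\rangle=|b|$, and define $\theta\in(0,1)$ by $\theta|m|=\int\langle x,E\rangle^2dm$. As $\bn h\perp x$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{b1}
|b|^2\leq(1-\theta)|m|\cD,
\end{equation}
which proves the first claim.

Let $-1<p\leq0$ and $F=h^{p+1}/(p+1)$. Viewed as a function of $G$, it satisfies $(dF/dG)^2=h^p$. This is a positive multiple of a non-positive power of $G$, hence convex in $G$. By the Cauchy-Schwarz and Hermite-Hadamard inequalities, for all $x,x'\in\Sn$,
\[
\big(F(x)-F(x')\big)^2\leq\big(G(x)-G(x')\big)^2\,\frac{h(x)^p+h(x')^p}{2}.
\]
Write $\omega=\mu(\Sn)$. Integrating against $d\mu(x)d\mu(x')$, and using \eqref{moment} in the first line, we have
\begin{align*}
\iint\big(F(x)-F(x')\big)\langle x-x',E\rangle&=\frac{2\omega}{n}|b|,\\
\iint\big(G(x)-G(x')\big)^2&=2\omega\cV,\\
\iint\frac{h(x)^p+h(x')^p}{2}\langle x-x',E\rangle^2&=\omega|m|\Big(\theta+\frac{1}{n+1}\Big).
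\end{align*}
Hence, by the Cauchy-Schwarz inequality,
\begin{equation}\label{b2}
\frac{4}{n^2}|b|^2\leq\Big(\theta+\frac1{n+1}\Big)|m|\cdot2\cV.
\end{equation}
Adding the square roots of \eqref{b1} and \eqref{b2} and applying the Cauchy-Schwarz inequality once more, we arrive at
\[
\Big(1+\frac2n\Big)^2|b|^2\leq\Big(1+\frac{1}{n+1}\Big)|m|(\cD+2\cV).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We distinguish five ranges of $p$.

\emph{Case $p=-(n+3)$.} Here $\Theta=4\log P$ on $\cM$. Let $y_0$ be a minimum point of $P|_{\cM}$. By Lemma \ref{ML} and the minimum principle, $\Theta$ attains its minimum over $K$ at $y_0$. Theorem \ref{identity} gives $h\Theta_\nu=\Delta\log P\geq0$ at $y_0$, so $\Theta$ is constant by Hopf's lemma. Thus $P$ is constant on $\cM$, and hence on $K$. This means that $u-P/2$ is homogeneous of degree two. Being smooth at the origin, it is a quadratic form, and $K$ is an origin-centred ellipsoid. Conversely, on such an ellipsoid both $wh$ and $h^{n+2}/\cK$ are constant, and so is $h^{n+4}w^2/\cK$.

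\emph{Case $-(n+3)<p\leq-(n+1)$.} Now $0<\ve\leq2$. We use Lemma \ref{weighted} with $\psi=e^{-4\Theta/\ve}$, which equals $P^{-16/\ve}h^4$ on $\cM$. The right-hand side is non-positive, and therefore
\[
\int\psi\left(\Big(1+\frac{16}{\ve}\Big)|\alpha|_g^2-(\ve+6)g(\alpha,\beta)+\ve|\beta|_g^2\right)dm\leq0.
\]
The quadratic form in $(\alpha,\beta)$ is positive-definite, since
\[
(\ve+6)^2\leq64<4(\ve+16).
\]
Hence $\beta=0$, and $h$ is constant.

\emph{Case $-(n+1)<p\leq-1$.} Put $\delta=n+1+p\in(0,n]$, so that $\ve=\delta+2$, and suppose $\cD>0$. By Lemmas \ref{position} and \ref{barycentre},
\begin{equation}\label{middle}
(\delta+2)\cD+2\cE<\frac{(n+2)\delta^2}{n^2}\cD.
\end{equation}
If $n\leq4(\delta+4)$, then $\cE\geq0$ by Lemma \ref{error}(a). This contradicts \eqref{middle}, because
\[
\frac{(n+2)\delta^2}{n^2}\leq\frac{(n+2)\delta}{n}\leq\delta+2.
\]
If $n>4(\delta+4)$, then Lemma \ref{error}(b) and \eqref{middle} give $\delta>n^2/(n+2)$, which contradicts $\delta<n/4$. Hence $\cD=0$.

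\emph{Case $-1<p\leq0$.} Lemmas \ref{position}, \ref{error}(c) and \ref{barycentre} yield
\[
(n+3+p)\cD+2(p+1)\cV\leq\frac{(n+1+p)^2}{n+1}(\cD+2\cV),
\]
or equivalently,
\[
2(\cD-n\cV)\leq\frac{p(n+1+p)}{n+1}(\cD+2\cV).
\]
The left-hand side is non-negative. If $p<0$, it follows that $\cD=0$. If $p=0$, then $G=h$ gives equality in the Poincar\'e inequality, so $h$ is the sum of a constant and a linear function, and $K$ is a ball. Then $w$ and $\cK$ are constant, and by \eqref{problem} so is $h$.

\emph{Case $0<p<1$.} Origin-symmetry gives $b=0$, and Lemma \ref{error}(c) gives $\cE\geq0$. By Lemma \ref{position}, $\cD=0$.
\end{proof}

\end{document}
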